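\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\Ger}{\mathsf{Ger}}
\newcommand{\ROp}{\mathsf{R}}
\newcommand{\MOp}{\mathsf{M}}
\newcommand{\COp}{\mathsf{C}}
\newcommand{\B}{\mathtt{B}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Feyn}{\mathrm{Feyn}}
\newcommand{\AFeyn}{\mathrm{AFeyn}_{\mathfrak K}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}
\title{The cyclic model for the dg dual of the BV operad\\ via the seven-term relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Willwacher's theorem that $Q\BV$ is a model for the dg dual of the cyclic Batalin--Vilkovisky operad. It rests on the seven-term relation and a dimension count. The computation behind the count also yields the duality between the Feynman transforms of $\BV$ and of its dg dual.
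\end{abstract}
\maketitle

\section{Introduction}
The rational homology of the framed little disks is a cyclic operad \cite{Budney}, the Batalin--Vilkovisky operad $\BV$. Its dg dual is the cobar construction $\B^c\BV^*$, a 1-shifted cyclic operad. If one forgets the cyclic structure, Koszul duality provides a small model for it \cite{GCTV}, and its cohomology was determined in \cite{DCV}.

A small model that retains the cyclic symmetry was found by Willwacher \cite{W}. It consists of the complexes
\[
Q\BV((n))=
\begin{cases}
\BV((n))[6-2n]\otimes\Q[v_1,\dots,v_n] & n\geq 3,\\
\Q[u][1] & n=2,
\end{cases}
\qquad
d(x\otimes p)=(-1)^{|x|}\sum_{a=1}^n (x\circ_a\Delta)\otimes\partial_{v_a}p,
\]
where $|v_a|=-2$, $|u|=2$ and $du=0$, together with binary and ternary compositions that we recall in section \ref{sec:operations}. This paper gives new proofs of the two main results of \cite{W}.

\begin{thm}[Willwacher]\label{thm:main1}
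The operations \eqref{equ:mu} define a 1-shifted cyclic $\infty$-operad structure on $Q\BV$, with no compositions of more than three arguments. There is a weight preserving quasi-isomorphism of 1-shifted cyclic $\infty$-operads
\[
Q\BV\simeq \B^c\BV^*.
\]
\end{thm}

\begin{thm}[Willwacher]\label{thm:main2}
For $2g+n\geq 3$ and all $W$ and $k$,
\[
\gr_W H^{-k}\big(\Feyn(\BV)((g,n))\big)\cong
\gr_{6g-6+2n-W}H^{6g-6+2n-k}\big(\AFeyn(\B^c\BV^*)((g,n))\big).
\]
\end{thm}

The right-hand side computes cohomology of handlebody groups \cite{Giansiracusa,BBW}. The cases $W=0$ and $W=2$ go back to \cite{HP} and \cite{BBW}.

In \cite{W} the comparison morphism is written down in every arity in terms of $\psi$-class integrals, and is checked with the topological recursion relations. The proof that it is a quasi-isomorphism uses the computation of $H(\B^c\BV^*)$ in \cite{DCV}, Getzler's generators of the gravity operad \cite{GetzlerGrav}, and an induction through the relations of an $\infty$-morphism. We need none of these, and argue in two steps.
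\begin{enumerate}
\item The bar construction of the minimal model of $Q\BV$ receives an injection from $\BV^*$. For degree reasons this has to be checked only in arity four, where it is the seven-term relation.
\item The cohomology of that bar construction has the same dimension as $\BV^*$. A computation on a single edge reduces this to the classical Koszul property of the Gerstenhaber operad, which also underlies \cite{GCTV,DCV}.
\end{enumerate}
The same edge computation gives the $\infty$-operad relations and Theorem \ref{thm:main2}. We do not recover the closed formula of \cite{W} for the comparison morphism, which neither theorem requires.

Several ideas are borrowed. Reading strings of bivalent vertices as edge decorations, and the polynomial identities in Lemma \ref{lem:edge}, come from \cite[sections 3 and 5]{W}. The map \eqref{equ:ftilde} is the beginning of the morphism of \cite[section 4]{W}. Working relative to the algebra generated by $\Delta$ is in the spirit of \cite{Bellier}, and our excess grading is a version of the syzygy degree of \cite{LV}.

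Section \ref{sec:notation} fixes conventions and states the standard facts that we use. Section \ref{sec:Q} describes $Q\BV$ and carries out the edge computation. Theorems \ref{thm:main1} and \ref{thm:main2} are proved in sections \ref{sec:proof1} and \ref{sec:feyn}.

\section{Notation and prerequisites}\label{sec:notation}

\subsection{Differential graded vector spaces}
The ground field is $\Q$, differentials have degree $+1$, and $V[j]$ is $V$ with degrees lowered by $j$. The Koszul sign rule applies throughout, and $\dim$ means total dimension. Weights form a second grading, which is preserved by differentials and by dualization.

We write $\Lambda=\Q[\Delta]/(\Delta^2)$, where $\Delta$ has degree $-1$ and weight $2$. Since $\Lambda$ is graded commutative, we identify left and right $\Lambda$-modules.

\subsection{Cyclic $\infty$-operads and Feynman transforms}\label{sec:infty}
The conventions are those of \cite{BBW,W}. All operads are augmented, and vertices are always decorated by the augmentation ideal. The \emph{arity} of an element of $\ROp((n))$ is $n\geq2$.

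A 1-shifted cyclic $\infty$-operad structure on $\ROp$ is a square-zero coderivation $D$ of degree $+1$ on the cofree conilpotent cyclic cooperad of $\overline\ROp$-decorated trees. The resulting dg cooperad is $\B\ROp$, and $\pi$ denotes its projection to the cogenerators. The components of $\pi D$ are operations $\mu_T$ indexed by trees $T$. An $\infty$-morphism is a morphism of dg cooperads $\B\ROp\to\B\ROp'$. It is a quasi-isomorphism if its linear part is one.

The Feynman transform \cite{GK} of $\ROp$ is spanned by connected $\overline\ROp$-decorated graphs of loop order $g$ with $n$ numbered legs. Its differential contracts subtrees using the $\mu_T$. The graphs in which no leg is attached to a bivalent vertex span the amputated Feynman transform $\AFeyn(\ROp)((g,n))$. For the unshifted operad $\BV$, the complex $\Feyn(\BV)((g,n))$ is spanned by all $\overline\BV$-decorated graphs. Here each edge has degree $-1$, and the differential contracts one non-loop edge.

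We use three formal properties of $\infty$-operads, all compatible with weights. See \cite{Ward}, and \cite[Chapters 10 and 11]{LV} for the classical setting.
\begin{itemize}
\item[(T1)] Homotopy transfer gives $H(\ROp)$ an $\infty$-operad structure with zero differential, the \emph{minimal model}. There is an $\infty$-quasi-isomorphism $\ROp\to H(\ROp)$ whose linear part sends each cocycle to its class. Every $\infty$-quasi-isomorphism has an inverse up to homotopy.
\item[(T2)] The unit of the bar-cobar adjunction is an $\infty$-quasi-isomorphism $\ROp\to\B^c\B\ROp$.
\item[(T3)] An $\infty$-quasi-isomorphism induces quasi-isomorphisms on $\B(-)$ and on $\AFeyn(-)$.
\end{itemize}
Both (T2) and (T3) follow by filtering by the number of $\ROp$-decorated vertices.

\subsection{The BV operad}\label{sec:BV}
We have $\BV((2))=\Lambda$, and an element of $\BV$ of degree $-j$ has weight $2j$. For $n\geq3$, the degree zero part of $\BV((n))$ is spanned by the iterated product $c_n$. The elements $\Delta$ and $c_n$ are invariant under the symmetric groups, and $\Delta$ and $c_3$ generate $\BV$. In cyclic notation the seven-term relation reads
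\begin{equation}\label{equ:seven}
\rho:=\sum c_3\circ\Delta\circ c_3-\sum_{a=1}^4c_4\circ_a\Delta=0\qquad\text{in }\BV((4)),
\end{equation}
where the first sum runs over the three ways of splitting the four labels into two pairs. See for instance \cite[section 2]{Merkulov}.

Choosing an output, we write $\BV(m)=\BV((m+1))$. The Gerstenhaber operad $\Ger$ is a non-cyclic suboperad of $\BV$, and we use the following two classical facts.
\begin{itemize}
\item[(G1)] Composition at the inputs is an isomorphism $\Ger(m)\otimes\Lambda^{\otimes m}\to\BV(m)$, and $\dim\Ger(m)=m!$. See \cite{GetzlerBV} and \cite[section 13.7]{LV}.
\item[(G2)] The operad $\Ger$ is Koszul, and self-dual up to suspension. Thus its non-cyclic bar construction satisfies $\dim H(\B\Ger(m))=m!$ for $m\geq2$. See \cite{GJ} and \cite[section 13.3]{LV}.
\end{itemize}

Composing with $\Delta$ at each of the $n$ slots makes $\BV((n))$ a $\Lambda^{\otimes n}$-module. The next lemma is well known, cf.\ \cite{GetzlerGrav}.

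\begin{lemma}\label{lem:free}
For $n\geq3$ the $\Lambda^{\otimes n}$-module $\BV((n))$ is free.
\end{lemma}
\begin{proof}
Put $m=n-1$. The module is the homology of $Z=\mathrm{Conf}_m(\mathbb C)\times(S^1)^m$. Each input circle rotates one framing $\phi_i$, and the output circle rotates all points and framings. With $\theta=(z_1-z_2)/|z_1-z_2|$, the map
\[
Z\to(S^1)^n,\qquad (z,\phi)\mapsto(\theta,\phi_1\theta^{-1},\dots,\phi_m\theta^{-1})
\]
is $(S^1)^n$-equivariant. Hence $Z$ is equivariantly the product of $(S^1)^n$ with a fiber, and the K\"unneth formula applies.
\end{proof}

\section{The $Q$-construction}\label{sec:Q}

\subsection{The operations}\label{sec:operations}
The augmentation ideal of $Q\BV((2))$ has the basis $u^k$, $k\geq1$. Here $u^k$ has the odd degree $2k-1$, and the transposition acts on it by $(-1)^{k+1}$.

Let $X=x\otimes p$ and $Y=y\otimes q$ have arities $\geq3$, and choose a slot $a$ of $X$ and a slot $b$ of $Y$. For $f\in\Q[s,t]$ and $k\geq1$ set
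\[
\langle f\rangle=f(\partial_{v_a},-\partial_{v_b})(pq)\big|_{v_a=v_b=0},
\qquad
h_k=\frac{s^k-t^k}{s-t}.
\]
Apart from $d$, the only nonzero operations are the following ones, which are those of \cite[section 3]{W}:
\begin{equation}\label{equ:mu}
\begin{gathered}
\mu(X,Y)=(-1)^{|x|}(x\circ\Delta\circ y)\otimes\langle1\rangle,
\qquad
\mu(X,u^k,Y)=(-1)^{|x|}(x\circ y)\otimes\langle h_k\rangle,\\
\mu(X,u^k)=(-1)^{|x|}x\otimes\partial_{v_a}^kp,
\qquad
\mu(u^k,Y)=-y\otimes(-\partial_{v_b})^kq,
\qquad
\mu(u^k,u^l)=-u^{k+l}.
\end{gathered}
\end{equation}
The arguments are the vertices of a linear tree, read from left to right. The vertices $X$ and $Y$ are attached through $a$ and $b$, and slot $1$ of a bivalent vertex points to the left.

These formulas are invariant under reversing the tree, with Koszul signs. For the ternary operation this uses $h_k(-t,-s)=(-1)^{k+1}h_k(s,t)$. They therefore define a coderivation $D$, and we show below that $D^2=0$.

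The weight of $u^k$ is $2k$, and in arity $n\geq3$ the weight of $x\otimes p$ is $2n-6-W(x)-2\deg p$. All operations preserve weights. Note that $Q\BV((n))$ lies in weights $\leq 2n-6$ for $n\geq3$.

\subsection{Graphs with decorated edges}
An \emph{edge module} is a dg $\Lambda$-bimodule $E$ with two further data:
\begin{itemize}
\item an involution $\tau$ of the complex $E$ that exchanges the two actions;
\item a bimodule map $\kappa\colon E\to\Lambda$ of degree $+1$ such that $\kappa\tau=\kappa$ and $\kappa d=0$.
\end{itemize}
As $\kappa$ is odd, linearity means $\kappa(\Delta e)=-\Delta\kappa(e)$ and $\kappa(e\Delta)=\kappa(e)\Delta$. The basic example is $\Lambda[1]$, with $\tau$ the identity and $\kappa$ the shift. For any $E$, the map $\kappa$ defines a morphism of edge modules $E\to\Lambda[1]$.

Let $E$ be an edge module, $L$ a dg $\Lambda$-module, and $2g+n\geq3$. Define
\[
\G_{g,n}(E,L)=\bigoplus_\Gamma\bigg(\Big(\bigotimes_w\BV((S_w))\Big)\otimes_{\Lambda^{\otimes S}}\Big(\bigotimes_{\text{edges}}E\otimes\bigotimes_{\text{legs}}L\Big)\bigg)_{\mathrm{Aut}\,\Gamma}.
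\]
The sum is over the finitely many connected graphs of loop order $g$ with $n$ numbered legs and all valences $\geq3$. The set $S_w$ consists of the half-edges (including legs) at the vertex $w$, and $S=\bigsqcup_wS_w$. Reversing an edge acts through $\tau$.

The differential is $d_0+d_c$. The part $d_0$ comes from the differentials of $E$ and $L$. The part $d_c$ is the sum over all non-loop edges of the contractions
\[
x\otimes e\otimes y\mapsto(-1)^{|x|}\,x\circ\kappa(e)\circ y.
\]

\begin{lemma}\label{lem:graphs}
We have $(d_0+d_c)^2=0$. If $E\to\Lambda[1]$ is a quasi-isomorphism and $L\to L'$ is a quasi-isomorphism of dg $\Lambda$-modules, then $\G_{g,n}(E,L)\to\G_{g,n}(\Lambda[1],L')$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Clearly $d_0^2=0$, and $d_0d_c+d_cd_0=0$ because $\kappa$ is odd and $\kappa d=0$. Contractions of two different edges anticommute, because $\kappa$ is odd and composition in $\BV$ is associative. (For parallel edges both composites vanish.) Thus $d_c^2=0$.

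For the second claim we use the finite filtration by the number of vertices, whose associated graded has differential $d_0$. By Lemma \ref{lem:free} the tensor product of the vertex decorations is a free $\Lambda^{\otimes S}$-module. Tensoring with it preserves quasi-isomorphisms, and so does taking coinvariants of a finite group.
\end{proof}

\subsection{The edge module of $Q\BV$}
Let $N=\Lambda\otimes\Q[v]$ with differential $\Delta\partial_v$, so that for $n\geq3$
\begin{equation}\label{equ:QN}
Q\BV((n))=\BV((n))\otimes_{\Lambda^{\otimes n}}N^{\otimes n}\,[6-2n].
\end{equation}
The cohomology of $N$ is spanned by $1$. We thus have two quasi-isomorphisms: the projection $N\to\Q$, which is $\Lambda$-linear, and the inclusion $\Q\to N$, which commutes with $\partial_v$.

Let $E_Q$ be the two-sided bar construction $B(N,\Q[u],N)[2]$, where $u$ acts by $\partial_v$ on the left copy of $N$ and by $-\partial_v$ on the right copy. It is spanned by the strings $\xi[u^{k_1}|\cdots|u^{k_r}]\eta$ with $\xi,\eta\in N$, $r\geq0$ and $k_i\geq1$. Its differential is
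\[
d(\xi[\cdots]\eta)=d\xi[\cdots]\eta+(-1)^{|\xi|+r}\xi[\cdots]d\eta+(-1)^{|\xi|}\sum_{i=0}^r(-1)^im_i(\xi[\cdots]\eta).
\]
Here $m_i$ multiplies the entries number $i$ and $i+1$, counting $\xi$ as entry $0$, and the sum is absent if $r=0$. The terms of this sum are exactly the operations in the second line of \eqref{equ:mu}.

Let $\tau$ reverse the string, with the Koszul sign and a factor $(-1)^{k_i+1}$ for each $u^{k_i}$. For $p,q\in\Q[v]$ define $\langle-\rangle$ as before, with $v_a$ and $v_b$ the left and right variables, and put
\[
\kappa(p[\,]q)=\langle1\rangle\Delta,\qquad
\kappa(p[u^k]q)=\langle h_k\rangle,\qquad
\kappa=0\ \text{ for }r\geq2.
\]
We extend $\kappa$ to an odd bimodule map. It encodes the first line of \eqref{equ:mu}. Finally, let $L_Q\subset E_Q$ be the dg left $\Lambda$-submodule spanned by the strings with $\eta=1$.

\begin{lemma}\label{lem:edge}
$E_Q$ is an edge module, and $\kappa$ induces quasi-isomorphisms $E_Q\to\Lambda[1]$ and $L_Q\to\Lambda[1]$.
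\end{lemma}
\begin{proof}
The invariance of \eqref{equ:mu} under reversal gives $d\tau=\tau d$ and $\kappa\tau=\kappa$. By $\Lambda$-bilinearity it suffices to check $\kappa d=0$ on strings whose ends are polynomials $p,q$. For $r=0$ this follows from $\Delta^2=0$, and for $r\geq3$ all terms vanish. In the two remaining cases,
\[
\kappa d(p[u^k]q)=\big\langle s^k-t^k-(s-t)h_k\big\rangle\Delta=0,
\qquad
\kappa d(p[u^k|u^l]q)=\big\langle s^kh_l-h_{k+l}+t^lh_k\big\rangle=0.
\]

Now consider the inclusions of complexes
\[
\mathrm{span}\big\{1[\,]1,\ 1[u]1\big\}\subset B(\Q,\Q[u],\Q)[2]\subset L_Q\subset E_Q.
\]
The first is a quasi-isomorphism, by the usual computation of $\mathrm{Tor}^{\Q[u]}(\Q,\Q)$. The other two are induced by the quasi-isomorphism $\Q\to N$, so they are quasi-isomorphisms too (filter by $r$). Since $\kappa(1[\,]1)=\Delta$ and $\kappa(1[u]1)=1$, the lemma follows.
\end{proof}

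\begin{prop}\label{prop:Q}
The operations \eqref{equ:mu} make $Q\BV$ a 1-shifted cyclic $\infty$-operad. There are isomorphisms of complexes
\begin{align}
\B Q\BV((n))&\cong\G_{0,n}(E_Q,L_Q)[6-4n] && (n\geq3),\label{equ:barG}\\
\AFeyn(Q\BV)((g,n))&\cong\G_{g,n}(E_Q,N)[6-6g-2n] && (2g+n\geq3).\label{equ:feynG}
\end{align}
\end{prop}
\begin{proof}
Every graph on the left has a vertex of valence $\geq3$. We keep only these vertices, and use \eqref{equ:QN} to move their factors $N$ onto the adjacent edges and legs. Together with its string of bivalent vertices, an edge is then decorated by $E_Q[-2]$. A leg is decorated by $L_Q[-2]$, or by $N$ in the amputated case. If $e$ edges remain, then
\begin{equation}\label{equ:euler}
\sum_w(2|S_w|-6)=6g-6+2n-2e.
\end{equation}
This gives the stated shifts, which are even and cause no signs.

Under this identification, the differential of $Q\BV$ and the second line of \eqref{equ:mu} make up $d_0$, and the first line of \eqref{equ:mu} is $d_c$. Hence $D^2=0$ in arities $\geq3$, by Lemmas \ref{lem:graphs} and \ref{lem:edge}. In arity $2$, $D$ is the bar differential of the associative algebra $\Q[u]$.
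\end{proof}

\section{The proof of Theorem \ref{thm:main1}}\label{sec:proof1}
Let $\MOp=H(Q\BV)$ be the minimal model, and let $P\colon\B Q\BV\to\B\MOp$ be the $\infty$-quasi-isomorphism of (T1). We will construct a quasi-isomorphism $\BV^*\to\B\MOp$. We start with the dimension count.

\begin{prop}\label{prop:dim}
For all $n\geq2$ we have $\dim H(\B\MOp((n)))=\dim\BV((n))$.
\end{prop}
\begin{proof}
By (T3) we may replace $\MOp$ by $Q\BV$. For $n=2$ the left-hand side is $\dim\mathrm{Tor}^{\Q[u]}(\Q,\Q)=2$. Let $n=m+1\geq3$. By \eqref{equ:barG} and Lemmas \ref{lem:graphs} and \ref{lem:edge}, the complex $\B Q\BV((n))$ is quasi-isomorphic to a shift of $\G_{0,n}(\Lambda[1],\Lambda)$.

Declare one leg to be the root. Let $V_T$ be the summand of $\G_{0,n}(\Lambda[1],\Lambda)$ that belongs to a tree $T$, with the shifts on the edges omitted. Suppose that the subtrees $T_1,\dots,T_k$ are attached to the inputs of the root vertex, and put $V_{T_i}=\Lambda$ if $T_i$ is just a leg. By (G1),
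\[
V_T=\BV(k)\otimes_{\Lambda^{\otimes k}}(V_{T_1}\otimes\cdots\otimes V_{T_k})\cong\Ger(k)\otimes V_{T_1}\otimes\cdots\otimes V_{T_k}.
\]
By induction, $V_T$ has one factor $\Ger$ for each vertex and one factor $\Lambda$ for each of the $m$ non-root legs. Since $\Ger$ is a suboperad of $\BV$, contracting an edge just composes the two adjacent factors $\Ger$. Up to a shift we thus have an isomorphism of complexes
\[
\G_{0,n}(\Lambda[1],\Lambda)\cong\B\Ger(m)\otimes\Lambda^{\otimes m}.
\]
By (G2) its cohomology has dimension $m!\,2^m$, which is $\dim\BV((n))$ by (G1).
\end{proof}

Define the \emph{excess} of a homogeneous element to be its degree minus half its weight. The bar differentials raise the excess by one, and $P$ preserves it. All of $\BV^*$ has excess $0$. In $Q\BV$, the element $u^k$ has excess $k-1$, and an element $x\otimes p$ of arity $n\geq3$ has excess $n-3-\deg p$.

\begin{lemma}\label{lem:excess}
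For $n\geq3$ the space $\MOp((n))$ is finite dimensional, and lies in excess $n-3$ and in weights $\leq2n-6$. The class $[c_3]\in\MOp((3))$ of $c_3\otimes1$ is nonzero.
\end{lemma}
\begin{proof}
By \eqref{equ:QN} and Lemma \ref{lem:free}, the projection $N\to\Q$ induces a quasi-isomorphism
\[
Q\BV((n))\to\BV((n))\otimes_{\Lambda^{\otimes n}}\Q\,[6-2n].
\]
The target has zero differential and all the stated properties.
\end{proof}

Let $F\colon\BV^*\to\B\MOp$ be the morphism of graded cyclic cooperads determined by
\[
\pi F(\Delta^*)=u,\qquad \pi F(c_3^*)=[c_3],
\]
with $\pi F=0$ in all other arities and weights. It preserves weight and excess.

\begin{prop}\label{prop:F}
The map $F$ is a quasi-isomorphism of dg cyclic cooperads.
\end{prop}
\begin{proof}
We first show that $DF=0$, for which it suffices that $\pi DF=0$. The map $\pi DF$ preserves weights and takes values in excess $1$. By Lemma \ref{lem:excess}, the excess $1$ part of $\overline\MOp$ consists of $\Q u^2$, of weight $4$, and $\MOp((4))$, of weights $\leq2$. Moreover $\BV^*((2))$ vanishes in weight $4$. So it is enough to show that $DF$ vanishes on the subcooperad $\COp\subset\BV^*$ spanned by the elements of arity $\leq4$ and weight $\leq2$.

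Define a morphism of graded cyclic cooperads $\tilde F\colon\COp\to\B Q\BV$ by
\begin{equation}\label{equ:ftilde}
\pi\tilde F(\Delta^*)=u,\qquad
\pi\tilde F(c_3^*)=c_3\otimes1,\qquad
\pi\tilde F(c_4^*)=-c_4\otimes(v_1+v_2+v_3+v_4),
\end{equation}
with $\pi\tilde F=0$ in the remaining arities and weights. It also preserves weight and excess. We claim that $\pi D\tilde F=0$. No Koszul signs occur in the check, since each tree involved has at most one odd vertex.
\begin{itemize}
\item On $\Delta^*$ and $c_3^*$ the claim says that $u$ and $c_3\otimes1$ are closed. In arity $3$ and weight $2$ the target $Q\BV((3))$ is zero.
\item On $c_4^*$, the one-vertex tree contributes $-\sum_a(c_4\circ_a\Delta)\otimes1$. Each of the three trivalent trees contributes $(c_3\circ\Delta\circ c_3)\otimes1$. The total is $\rho\otimes1$.
\item Let $\omega\in\BV^*((4))$ have weight $2$. Each tree in $\tilde F(\omega)$ has exactly one bivalent vertex, decorated by $u$. If it sits on leg $a$ of a four-valent vertex, the tree contributes $-\omega(c_4\circ_a\Delta)\,c_4\otimes1$. If it sits between two trivalent vertices, the tree contributes $\omega(c_3\circ\Delta\circ c_3)\,c_4\otimes1$. If it sits on a leg of a trivalent tree, then $\mu_T=0$. The total is $\omega(\rho)\,c_4\otimes1$.
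\end{itemize}
The last two totals vanish by the seven-term relation \eqref{equ:seven}. Hence $D\tilde F=0$.

The map $\pi P\tilde F$ preserves weights and takes values in the excess $0$ part of $\overline\MOp$. This part is $\Q u\oplus\MOp((3))$, and $\MOp((3))$ lies in weights $\leq0$. So the map is determined by its values on $\Delta^*$ and $c_3^*$, which are $u$ and $[c_3]$. It follows that $P\tilde F=F|_{\COp}$. Therefore $DF|_{\COp}=PD\tilde F=0$, and $F$ is a morphism of dg cooperads.

Next, $F$ factors through the cofree subcooperad on $u$ and $[c_3]\neq0$. As a map to this subcooperad it is dual to the map from the free cyclic operad on $\Delta$ and $c_3$ to $\BV$, which is surjective. So $F$ is injective. Its image lies in excess $0$, where there are no nonzero coboundaries, because $\B\MOp$ vanishes in negative excess. Thus $F$ is injective on cohomology. By Proposition \ref{prop:dim} it is bijective on cohomology.
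\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
The first assertion is Proposition \ref{prop:Q}. For the second, consider the weight preserving morphisms
\[
Q\BV\xrightarrow{\ P\ }\MOp\longrightarrow\B^c\B\MOp\xleftarrow{\ \B^cF\ }\B^c\BV^*.
\]
The first two are $\infty$-quasi-isomorphisms by (T1) and (T2).

For the third, fix an arity $n$ and a weight. A tree with $n$ legs has at most $n-2$ vertices of valence $\geq3$. By Lemma \ref{lem:excess}, their total weight is bounded below. Every bivalent vertex has weight $\geq2$, so the number of all vertices is bounded. The filtration of the two cobar constructions by the number of vertices is therefore finite in each arity and weight. On the associated graded, $\B^cF$ is a quasi-isomorphism by Proposition \ref{prop:F} and the K\"unneth formula.

Hence $\B^cF$ is a quasi-isomorphism. Inverting it by (T1) gives an $\infty$-quasi-isomorphism $Q\BV\to\B^c\BV^*$.
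\end{proof}

\section{Comparing Feynman transforms}\label{sec:feyn}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
By Theorem \ref{thm:main1} and (T3) we may replace $\B^c\BV^*$ by $Q\BV$.

In $\Feyn(\BV)$, all bivalent vertices are decorated by $\Delta$. Absorbing them into the edges and legs gives
\[
\Feyn(\BV)((g,n))=\G_{g,n}(E_B,L_B).
\]
Here $E_B=B(\Lambda,\Lambda,\Lambda)[1]$ and $L_B=B(\Lambda,\Lambda,\Q)$ are the normalized bar resolutions of the bimodule $\Lambda[1]$ and of the module $\Q$, and $\kappa$ is the augmentation of $E_B$. Lemmas \ref{lem:graphs} and \ref{lem:edge} and equation \eqref{equ:feynG} now give quasi-isomorphisms
\[
\Feyn(\BV)((g,n))\xrightarrow{\ \sim\ }\G_{g,n}(\Lambda[1],\Q)\xleftarrow{\ \sim\ }\G_{g,n}(E_Q,N)\cong\AFeyn(Q\BV)((g,n))[6g-6+2n].
\]

It remains to follow the weights. The left arrow preserves the weight coming from $\BV$. On $\G_{g,n}(E_Q,N)$ define a grading $W$ as follows. Elements of $\BV$ and $\Lambda$ keep their weights, each factor $v$ counts $2$, each factor $u$ counts $-2$, and each edge counts an additional $2$. The formulas for $\kappa$ show that the right arrow sends this grading to the weight on $\G_{g,n}(\Lambda[1],\Q)$. By \eqref{equ:euler}, a graph with $e$ edges and grading $W$ has weight
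\[
\sum_w(2|S_w|-6)-(W-2e)=6g-6+2n-W
\]
as an element of $\AFeyn(Q\BV)((g,n))$. Taking cohomology in degree $-k$ proves the theorem.
\end{proof}

\end{document}
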